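\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\AA}{\mathbb A}
\renewcommand{\O}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\wt}{\widetilde}
\renewcommand{\setminus}{\smallsetminus}
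\newcommand{\op}{\mathrm{op}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\pst}{\mathrm{pst}}
\newcommand{\tst}{\mathrm{tst}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\title{Strong cycles and intersection Chow groups of GIT quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C15, 14F43, 14L24}

\begin{document}

\begin{abstract}
Let $X$ be the quasi-projective good moduli space of a smooth, properly stable quotient stack $\X$ in characteristic zero. Suppose that $\X\to X$ is small, as it is for bundles with trivial determinant on a curve. We prove that the topologically strong Chow group of Edidin and Satriano is then the middle perversity Chow group of $X$, and that it contains the operational Chow ring, all with $\QQ$-coefficients. If $\X\to X$ is a gerbe outside codimension three, small or not, we prove that topologically strong cycles of codimension at least two can be replaced by strong ones. Projective examples show that neither hypothesis can be dropped. In particular, operational classes are not always topologically strong, and both inclusions in the conjecture of Edidin and Satriano fail.
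\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Goresky and MacPherson \cite{GM} recovered an intersection pairing on singular spaces by limiting how cycles may meet the singular strata. One would like to do the same for algebraic cycles modulo rational equivalence. Corti and Hanamura \cite{CH} approached this through conjectures on motives, and Friedlander and Ross \cite{FR} through cycles subject to perversity conditions. The second approach needs a moving lemma, since it is not clear which classes have representatives satisfying such conditions.

For a GIT quotient $X$, Edidin and Satriano \cite{ES} proposed using the smooth quotient stack $\pi\colon\X\to X$. They singled out the \emph{topologically strong} cycles on $\X$, which are saturated for $\pi$. Their main theorem \cite[Theorem 1.1]{ES} states that the rational operational Chow ring of $X$ injects into the Chow ring of $\X$, and that its image consists of topologically strong classes. They conjectured a description of the image in terms of a more restrictive class of cycles.

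This paper concerns the second assertion of that theorem. When $\pi$ is small we determine the whole group of topologically strong classes: it is an intersection Chow group of $X$, defined by generators and relations without reference to the stack. Under a codimension condition we then improve ``topologically strong'' to ``strong''. Some hypothesis is unavoidable, because we also show that the second assertion of \cite[Theorem 1.1]{ES} is false as stated, even for projective $X$.

\subsection{Statement of results}
We work over an algebraically closed field $k$ of characteristic zero. Cycles and Chow groups have rational coefficients.

Let $\pi\colon\X\to X$ be the good moduli space \cite{Alp} of a smooth connected stack. We assume that $\X$ is \emph{properly stable}, i.e.\ that $\X$ has finite stabilizers over some non-empty open subset of $X$. Put $n=\dim X=\dim\X$. An integral closed substack $\Z\subseteq\X$ with $\dim\Z=\dim\pi(\Z)$ is \emph{topologically strong} if $\Z=\pi^{-1}(\pi(\Z))$ as sets. It is \emph{primarily strong} if moreover $\pi^{-1}(\pi(\Z))$ has no embedded components, and \emph{strong} if $\Z=\pi^{-1}(\pi(\Z))$ as stacks. Such substacks span subgroups
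\[
A^i_{\st}(\X/X)\subseteq A^i_{\pst}(\X/X)\subseteq A^i_{\tst}(\X/X)\subseteq A^i(\X).
\]
For $c\in A^*_{\op}(X)$ we write $\pi^*c=c\cap[\X]$.

We call $\X$ a \emph{GIT stack} if, in addition, it is a quotient stack and $X$ is quasi-projective. As for proper morphisms, we say that $\pi$ is \emph{small} if
\[
\codim_X\{x:\dim\pi^{-1}(x)\ge e\}>2e\qquad\text{for all }e\ge1 .
\]
This holds whenever the stabilizers have symmetric weights (Proposition \ref{prop:symmetric}).

Let $X_0\subseteq X$ be the largest open subset over which $\pi$ is a gerbe with finite stabilizers. An \emph{adapted stratification} is a finite partition of $X$ into smooth irreducible locally closed subsets such that the dense stratum $U$ lies in $X_0$ and $\dim\pi^{-1}(x)$ is constant on each stratum. Every sufficiently fine stratification is adapted. For a closed subvariety $Z\subseteq X$ meeting $U$, let $\wt Z$ be the closure of $\pi^{-1}(Z\cap U)$. We extend this notation linearly to cycles.

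\begin{definition}\label{def:IA}
A closed subset $C\subseteq X$ is \emph{$r$-allowable} if $\dim C\le r$ and
\[
\dim(C\cap S)<r-\tfrac12\codim_XS\qquad\text{for every stratum }S\ne U,
\]
where $\dim\emptyset=-\infty$. The \emph{intersection Chow group} $IA_r(X)$ is the group of $r$-cycles with $r$-allowable support, modulo the cycles $[W_0]-[W_\infty]$. Here $W\subseteq X\times\PP^1$ runs over the $(r+1)$-dimensional subvarieties which dominate $\PP^1$ and whose fibers $W_0$ and $W_\infty$ are $r$-allowable.
\end{definition}

The inequality is the middle perversity condition of \cite{GM}, imposed on algebraic cycles as in \cite{FR}.

\begin{theorem}\label{thm:main}
Let $\X$ be a GIT stack such that $\pi\colon\X\to X$ is small, and fix an adapted stratification.
\begin{enumerate}[label=\emph{(\alph*)}]
\item For every $i$, the map $\zeta\mapsto\wt\zeta$ induces an isomorphism
\[
IA_{n-i}(X)\xrightarrow{\ \simeq\ }A^i_{\tst}(\X/X).
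\]
\item The group $A^*_{\tst}(\X/X)$ is a direct summand of $A^*(\X)$ as an $A^*_{\op}(X)$-module. For every $c\in A^i_{\op}(X)$ there is a unique $\zeta\in IA_{n-i}(X)$ with $\wt\zeta=\pi^*c$, and its image in $A_{n-i}(X)$ is $c\cap[X]$.
\item The natural map $IA_*(X)\to A_*(X)$ is surjective.
\item If $k=\CC$, then $IH^*(X,\QQ)$ is a direct summand of $H^*(\X,\QQ)$, and the cycle map of $\X$ has as a direct summand a map $A^i_{\tst}(\X/X)\to IH^{2i}(X,\QQ)$.
\end{enumerate}
\end{theorem}

In \cite{ES} the cycle attached to an operational class is unique up to arbitrary rational equivalence on the stack. Part (a) says that this is the same as allowable equivalence on $X$.

\begin{corollary}\label{cor:pairing}
Keep the hypotheses of Theorem \ref{thm:main}.
\begin{enumerate}[label=\emph{(\alph*)}]
\item The group $A^*_{\tst}(\X/X)$ depends only on $X$. It is isomorphic to $A^*(X')$ for every projective small resolution $X'\to X$.
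\item Any two classes in $IA_{n-i}(X)$ and $IA_{n-j}(X)$ have representatives $\zeta,\zeta'$ whose supports meet in dimension at most $n-i-j$, and in dimension less than $n-i-j$ outside $U$. The closure of the intersection cycle $\zeta|_U\cdot\zeta'|_U$ defines a pairing
\[
IA_{n-i}(X)\times IA_{n-j}(X)\to A_{n-i-j}(X).
\]
On operational classes this pairing is $(c,c')\mapsto cc'\cap[X]$.
\end{enumerate}
\end{corollary}

Our second theorem does not require smallness.

\begin{theorem}\label{thm:strong}
Let $\X$ be a GIT stack such that $\X\setminus\pi^{-1}(X_0)$ has codimension at least $3$ in $\X$. Then
\[
A^i_{\st}(\X/X)=A^i_{\pst}(\X/X)=A^i_{\tst}(\X/X)\qquad\text{for all }i\ne1 .
\]
If $\pi$ is also small, then every operational class is represented by a strong cycle.
\end{theorem}

Since $A^1_{\st}=A^1_{\pst}$ by the proof of \cite[Theorem 7.4(b)]{ES}, this answers \cite[Question 7.7]{ES} affirmatively for these stacks.

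\begin{corollary}\label{cor:examples}
Theorem \ref{thm:main} applies to the following stacks.
\begin{enumerate}[label=\emph{(\alph*)}]
\item The stack of semistable bundles of rank $N\ge2$ with trivialized determinant on a smooth projective curve of genus $g\ge2$. Theorem \ref{thm:strong} also applies if $(N-1)(g-1)\ge3$.
\item The stack $[\PP(W)^{ss}/G]$, where $W$ is a self-dual representation of a reductive group and $\PP(W)$ has a properly stable point. If $k=\CC$, then $IH^*(\PP(W)/\!/G,\QQ)$ is spanned by topologically strong cycles.
\end{enumerate}
\end{corollary}

The last theorem shows the need for our hypotheses.

\begin{theorem}\label{thm:counter}
There are smooth connected properly stable quotient stacks $\X$ with each of the following properties.
\begin{enumerate}[label=\emph{(\alph*)}]
\item $X$ is a smooth complete threefold, and $\pi^*A^1_{\op}(X)\not\subseteq A^1_{\tst}(\X/X)$.
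\item $X$ is a projective fourfold, $\dim\X\times_X\X=5$, and $\pi^*A^2_{\op}(X)\not\subseteq A^2_{\tst}(\X/X)$.
\item $X$ is projective, $\X$ is Deligne--Mumford, $\X\setminus\pi^{-1}(X_0)$ has codimension $2$, and $\pi^*A^2_{\op}(X)\not\subseteq A^2_{\pst}(\X/X)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (a) and (b) contradict the second assertion of \cite[Theorem 1.1]{ES}. Its proof in \cite[Section 4]{ES} pushes cycles forward from $\X\times_XX'$, where $X'\to X$ is a resolution or a Chow cover. It uses propositions which assume that this fiber product is irreducible, and that need not be so. The injectivity of $\pi^*$ and the results of \cite{ES} on Picard groups are not affected.
\end{remark}

\begin{remark}
By part (c), the number $3$ in Theorem \ref{thm:strong} is optimal. Part (c) also disproves one inclusion in \cite[Conjecture 7.3]{ES}, which predicts that $\pi^*A^*_{\op}(X)=A^*_{\pst}(\X/X)$. Example \ref{ex:notop} disproves the other. We do not know whether ``small'' can be weakened to ``semismall'' in Theorem \ref{thm:main}; see Section \ref{sec:questions}.
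\end{remark}

\begin{remark}
The idea of pushing general cycles forward from a smooth variety over $X$ comes from \cite{ES}. We choose that variety flat over $\X$, and we use linkage to absorb the extra components which still appear. For symmetric actions, the realization of $IH^*(X)$ inside $H^*(\X)$ goes back to Kiem \cite{Kie}, and the role of smallness to Meinhardt and Reineke \cite{MR}; see also Kinjo \cite{Kin}. Our contribution in Theorem \ref{thm:main}(d) is the link with topologically strong cycles.
\end{remark}

\section{Background results}

\subsection{Intersection theory on varieties and stacks}
The Chow groups of a quotient stack $\Z$ are the equivariant Chow groups of \cite{EG}, indexed by dimension on the stack. If $\dim\Z\le r$, then the $r$-dimensional components form a basis of $A_r(\Z)$. These groups have flat pullbacks, projective pushforwards, excision and refined Gysin maps, with the compatibilities of \cite{Ful}. If $\Z$ lies over $X$, then $A^*_{\op}(X)$ acts on them.

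We write $|\zeta|$ for the support of a cycle $\zeta$. A subset $D$ of pure codimension $c$ in a variety meets a locally closed subset $T$ \emph{properly} if $\dim(D\cap T)\le\dim T-c$.

We use Bertini's theorem \cite{Jou} in the following form. Given a morphism from a variety $V$ to projective space, the inverse image of a general linear subspace of codimension $i$ is reduced, has pure codimension $i$, and is smooth where $V$ is. It meets finitely many given subsets properly. It is irreducible if $i$ is less than the dimension of the image of $V$.

We also need Chow's moving lemma, with some control of the rational equivalence.

\begin{lemma}\label{lem:moving}
Let $\Delta$ be an effective cycle of positive codimension on a smooth projective variety $P$, and fix finitely many locally closed subsets of $P$. There are a cycle $\Delta'$ on $P$ and a cycle $\Omega$ on $P\times\PP^1$, whose components dominate $\PP^1$, such that $\Omega_0-\Omega_\infty=\Delta-\Delta'$ and such that
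\[
|\Delta'|\qquad\text{and}\qquad(|\Omega|_0\cup|\Omega|_\infty)\setminus|\Delta|
\]
meet the given subsets properly.
\end{lemma}

\begin{proof}
Embed $P$ in $\PP^N$ and put $\Delta_0=\Delta$. The proof of the moving lemma in \cite{Rob} takes a cone $K_j$ over $\Delta_{j-1}$ whose vertex is a general linear space of codimension $\dim P+1$, and writes $K_j\cdot P=\Delta_{j-1}+\Delta_j$. It shows that $\Delta_m$ meets the given subsets properly for large $m$. The line through two distinct points meets the vertex in codimension $\dim P$. Counting pairs of points therefore shows that each $|\Delta_j|\setminus|\Delta_{j-1}|$ meets the given subsets properly.

Choose a rational curve $a_t$ in $\mathrm{PGL}_{N+1}$ with $a_0=1$ and $a_\infty$ general. Let $\Omega$ be the closure of the family $\sum_{j=1}^m(-1)^{j-1}(a_tK_j)\cdot P$, and let $\Delta'=\Omega_\infty+(-1)^m\Delta_m$. Then $|\Omega|_0\subseteq\bigcup_j|\Delta_j|$, while $|\Omega|_\infty$ meets the given subsets properly.
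\end{proof}

\subsection{GIT stacks and flat covers}
Let $\X$ be a GIT stack. We can write $\X=[M/G]$ with $G$ a general linear group. The morphism $M\to X$ is representable and cohomologically affine, hence affine, so $M$ is a smooth quasi-projective variety. In particular every coherent sheaf on $\X$ is a quotient of a vector bundle. Bertini's theorem and statements about depth are applied on $M$.

The morphism $\pi$ is closed and surjective, and $\pi_*$ preserves coherence \cite[Theorem 4.16]{Alp}. The fibers of $M\to X$ have dimension at least $\dim G$, so those of $\pi$ have non-negative dimension. The open set $X_0$ is non-empty and smooth, and over it $\pi$ is \'etale and a homeomorphism.

\begin{proposition}\label{prop:cover}
There are a smooth quasi-projective variety $Y$ and a flat morphism $h\colon Y\to\X$ such that $\varphi=\pi h\colon Y\to X$ is projective and surjective.
\end{proposition}

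Proper covers of $X$ which lift to $\X$ exist much more generally \cite{BES}, but we need flatness. The use of a flag variety in the proof is due to Seshadri \cite{Ses}.

\begin{proof}
Let $T\subseteq B\subseteq G$ be a maximal torus and a Borel subgroup. For $m\in M$, let $C_m$ be the real cone spanned by the cocharacters $\lambda$ of $T$ for which $\lim_{t\to0}\lambda(t)m$ exists. Locally on $X$, the variety $M$ is closed in a representation, and $C_m$ is dual to the set of weights occurring in $m$. Thus the $C_m$ are rational polyhedral cones, and there are finitely many of them. Choose a regular dominant weight $\chi$ which does not vanish identically on any non-zero face of any $C_m$.

Let $V$ be the irreducible representation with a highest weight vector $v$ of weight $\chi$, so that $G/B\subseteq\PP(V)$. Linearize $M\times G/B$ by $\O(1)$. We apply the Hilbert--Mumford criterion \cite[Chapter 2]{MFK}, \cite[Theorem 1.4]{Kem} locally on $X$. A point $(m,[w])$ is semistable if and only if no one-parameter subgroup takes $(m,w)$ to a limit in $M\times0$. It is properly stable if and only if no non-trivial one-parameter subgroup has a limit at $(m,w)$.

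Suppose that $(m,[w])$ is semistable and that a non-trivial $\lambda$ has a limit at $(m,w)$. The limit still exists after conjugating $\lambda$ in its parabolic subgroup, and this parabolic shares a maximal torus with the stabilizer of $[w]$. After conjugating and translating, we may therefore assume that $w=v$ and that $\lambda$ lies in $T$. Then $\lambda\in C_m$ and $\langle\chi,\lambda\rangle\ge0$, while semistability gives $\chi\le0$ on $C_m$. So $C_m\cap\chi^\perp$ is a non-zero face, contrary to the choice of $\chi$.

Hence all semistable points are properly stable. They exist, since $(m,[w])$ is properly stable whenever $m$ is. So $\mathcal Y=[(M\times G/B)^{ss}/G]$ is a non-empty separated Deligne--Mumford stack, smooth over $\X$, whose coarse space is projective over $X$. By \cite{KV}, a smooth separated Deligne--Mumford quotient stack with quasi-projective coarse space has a finite flat cover by a smooth quasi-projective scheme. Let $Y$ be a connected component of such a cover of $\mathcal Y$.
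\end{proof}

\begin{remark}\label{rem:injective}
This recovers the injectivity of $\pi^*$ from \cite{ES} for GIT stacks. If $\pi^*c=0$, then $\varphi^*c\cap[Y]=0$. So $\varphi^*c=0$ as $Y$ is smooth, and $c=0$ by \cite[Lemma 2.1]{Kim}.
\end{remark}

\subsection{Small good moduli space morphisms}
The next estimate is a form of the virtual smallness of \cite{MR}.

\begin{proposition}\label{prop:symmetric}
Let $\X$ be a GIT stack. For a closed point, let $K$ be its stabilizer and $V$ the normal space to its orbit. Suppose that for every closed point, every one-parameter subgroup of $K$ has as many positive as negative weights on $V$. Then $\pi$ is small.
\end{proposition}

\begin{proof}
Write $V=V^K\oplus V'$. By Luna's slice theorem \cite{Lun}, the Luna stratum through the image of the point has codimension $c=\dim V'-\dim K$. The fibers of $\pi$ over this stratum have dimension $f=\dim\mathcal N-\dim K$, where $\mathcal N$ is the null cone of $V'$.

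Now $\mathcal N$ is a finite union of sets $K\cdot V^{\lambda>0}$. Each $V^{\lambda>0}$ is stable under a Borel subgroup of $K$ and has dimension at most $\frac12\dim V'$. Hence
\[
\dim\mathcal N\le\tfrac12\dim V'+\tfrac12(\dim K-\rk K),
\]
which says that $2f\le c-\rk K$. If $f\ge1$, then $K$ is infinite and reductive, so $2f<c$.
\end{proof}

\section{Admissible cycles and topologically strong Chow groups}

In this section $\X$ is any GIT stack and $U$ is any dense open subset of $X_0$. Fix a very ample line bundle $L$ on $X$. We use the same letter for its pullbacks, and put $H=c_1(L)\in A^1(\X)$.

\begin{definition}
A closed subset $C\subseteq X$ is \emph{$r$-admissible} if $\dim C\le r$ and $\dim\pi^{-1}(C\setminus U)<r$. A subvariety of dimension $r$ is \emph{admissible} if it is $r$-admissible.
\end{definition}

If $C$ is $r$-admissible, then $\dim(C\setminus U)<r$ as well. Restriction therefore gives isomorphisms
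\begin{equation}\label{eq:restrict}
A_r(C)\simeq A_r(C\cap U),\qquad A_r(\pi^{-1}C)\simeq A_r(\pi^{-1}(C\cap U)).
\end{equation}
For $Z$ admissible, $\wt Z$ is the only component of $\pi^{-1}(Z)$ of top dimension. There may be smaller components, so $\wt Z$ need not be topologically strong \cite[Example 3.10]{ES}. The difference disappears modulo rational equivalence.

\begin{proposition}\label{prop:admissible}
The group $A^i_{\tst}(\X/X)$ is the span of the classes $[\wt Z]$, where $Z\subseteq X$ is admissible of codimension $i$.
\end{proposition}

The proof uses linkage.

\begin{lemma}\label{lem:link}
Let $1\le i\le n$. Let $J\subseteq\O_X$ be an ideal whose zero set $Z$ satisfies $\dim\pi^{-1}(Z)\le n-i$. There is a reduced closed subscheme $R\subseteq X$ of pure codimension $i$, irreducible if $i<n$, all of whose components meet $U\setminus Z$, such that:
\begin{enumerate}
\item $\pi^{-1}(R)=\wt R$ as stacks over $X\setminus Z$;
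\item $m^iH^i=[\wt R]+\sum a_j[\Z_j]$ for some positive integers $m$ and $a_j$, where the $\Z_j$ are the components of $\pi^{-1}(Z)$ of codimension $i$;
\item $\wt R$ contains every point over which the blow-up of $J\O_\X$ has a fiber of dimension at least $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\gg0$, choose a finite dimensional space of sections of $J\otimes L^m$ which generates this sheaf and embeds $X\setminus Z$ in $\PP^N$. The blow-up of $J\O_\X$ is then an integral closed substack of $\X\times\PP^N$. Take $i$ general sections, and let $R$ be the closure of their zero scheme in $X\setminus Z$.

Bertini's theorem, applied to $X\setminus Z$ and to the blow-up, gives the stated properties of $R$ and assertion (1). It also shows that the linear section of the blow-up has no component in the exceptional divisor, so that its image in $\X$ is $\wt R$. A closed subset of $\PP^N$ of dimension at least $i$ meets every linear subspace of codimension $i$, and this gives (3). Finally, the zero scheme of the $i$ sections on $\X$ has support $\wt R\cup\pi^{-1}(Z)$. It thus has codimension $i$ and represents $m^iH^i$, which gives (2).
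\end{proof}

\begin{remark}\label{rem:H}
Take $J=\O_X$. We see that $H^i$ is a linear combination of classes $[\wt R]$ with $R$ admissible and $\wt R$ strong.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:admissible}]
We may assume $1\le i\le n$. Let $\Z$ be topologically strong of codimension $i$, with image $Z$. Apply Lemma \ref{lem:link} to the ideal $I_Z$. By (1),
\[
\pi^{-1}(R\setminus U)\subseteq\bigl(\wt R\setminus\pi^{-1}U\bigr)\cup\pi^{-1}(R\cap Z).
\]
The first set on the right is nowhere dense in $\wt R$. The second is a proper closed subset of $\Z$, because $Z$ is not a component of $R$. So the components of $R$ are admissible. By (2) and Remark \ref{rem:H}, the class $[\Z]$ lies in the stated span.

Conversely, let $Z$ be admissible of codimension $i$. If $i=n$, then $Z$ is a point of $U$ and $\wt Z$ is strong. Suppose $i<n$. Put $B=Z\setminus U$ and apply Lemma \ref{lem:link} to $J=I_ZI_B$.

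Each component of $\pi^{-1}(B)$ has some codimension $c\ge i+1$. At its generic point the ideal $I_B\O_\X$ is primary to the maximal ideal, so the blow-up of $I_B\O_\X$ has a fiber of dimension $c-1\ge i$ there. The blow-up of $J\O_\X$ maps onto that of $I_B\O_\X$. Hence $\pi^{-1}(B)\subseteq\wt R$ by (3).

Thus the sets $\pi^{-1}(R)$ and $\wt R$ agree over $B$. They agree over $U$ by definition, and over $X\setminus Z$ by (1). These three subsets cover $X$, so $\wt R$ is topologically strong. By (2) we have $m^iH^i=[\wt R]+a[\wt Z]$ with $a>0$. Therefore $[\wt Z]\in A^i_{\tst}(\X/X)$.
\end{proof}

\section{Topologically strong cycles compute the intersection Chow group}\label{sec:main}

In this section $\X$ is a GIT stack, $\pi$ is small, and an adapted stratification with dense stratum $U$ is fixed. Choose $h\colon Y\to\X$ and $\varphi=\pi h$ as in Proposition \ref{prop:cover}, and put $d=\dim Y-n$. For a stratum $S\ne U$, let $c_S$ be its codimension and $f_S$ the dimension of the fibers of $\pi$ over it. Smallness of $\pi$ and flatness of $h$ give
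\begin{equation}\label{eq:small}
2f_S<c_S,\qquad \codim_Y\varphi^{-1}(S)\ge\codim_\X\pi^{-1}(S)=c_S-f_S>\tfrac12c_S .
\end{equation}

\begin{lemma}\label{lem:dimension}
Every $r$-allowable subset of $X$ is $r$-admissible. If $D\subseteq Y$ is closed and
\[
\dim(D\cap\varphi^{-1}S)\le r-\codim_Y\varphi^{-1}(S)
\]
for all strata $S$, then $\varphi(D)$ is $r$-allowable.
\end{lemma}

\begin{proof}
If $C$ is $r$-allowable and $S\ne U$, then $\dim\pi^{-1}(C\cap S)<r-\frac12c_S+f_S<r$. The second statement follows from \eqref{eq:small}, since $\varphi(D)\cap S=\varphi(D\cap\varphi^{-1}S)$.
\end{proof}

\subsection{Transferring classes between the stack and its cover}
Let $\eta\in A^d(Y)$ be the $d$-th power of an ample class, scaled to have degree $1$ on the fibers of the flat projective morphism $\varphi^{-1}(U)\to U$. Let $\Gamma\subseteq Y\times_X\X$ be the closure of the part lying over $U$. It is integral of dimension $n+d$. Write $p\colon\Gamma\to\X$ and $q\colon\Gamma\to Y$ for the projections; $p$ is projective. For every closed $C\subseteq X$, define
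\begin{align*}
\sigma&\colon A_r(\pi^{-1}C)\to A_r(\varphi^{-1}C),&\sigma(\alpha)&=\eta\cap h^*\alpha,\\
\rho&\colon A_r(\varphi^{-1}C)\to A_r(\pi^{-1}C),&\rho(\beta)&=p_*([\Gamma]\cdot_q\beta).
\end{align*}
Here $\cdot_q$ is the refined product of \cite[Section 8.1]{Ful}, which exists because $Y$ is smooth. Both maps commute with enlarging $C$, with restriction to open subsets of $X$, and with the action of $A^*_{\op}(X)$.

Over $U$ the morphisms $\pi$, $\varphi$ and $q$ are flat, and $\Gamma$ is the whole fiber product. Flat base change and the normalization of $\eta$ give
\begin{equation}\label{eq:overU}
\rho=\pi^*\varphi_*\quad\text{and}\quad\varphi_*\sigma\pi^*=\mathrm{id}\qquad\text{over }U.
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $C$ be $r$-admissible. For $\beta\in A_r(\varphi^{-1}C)$ and for an $r$-cycle $\zeta$ on $C$, we have equalities of cycles
\[
\rho(\beta)=\wt{\varphi_*\beta},\qquad\varphi_*\sigma(\wt\zeta)=\zeta .
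\]
In particular $\rho\sigma(\wt\zeta)=\wt\zeta$.
\end{lemma}

\begin{proof}
By \eqref{eq:restrict} both equalities can be checked over $U$, where they are \eqref{eq:overU}.
\end{proof}

\begin{proposition}\label{prop:IA}
The endomorphism $\Pi=\rho\sigma$ of $A_r(\X)$ is idempotent. The map $\zeta\mapsto\wt\zeta$ induces an isomorphism from $IA_r(X)$ onto the image of $\Pi$.
\end{proposition}

\begin{proof}
\emph{The map is well defined.} Let $W$ be as in Definition \ref{def:IA}. If $W$ misses $U\times\PP^1$, then $W_0$ and $W_\infty$ are $r$-allowable sets of pure dimension $r$ which miss $U$, so they are empty. Otherwise, let $\wt W\subseteq\X\times\PP^1$ be the closure of the inverse image of $W\cap(U\times\PP^1)$. Its fiber over $0$ is an $r$-cycle on $\pi^{-1}(W_0)$ which restricts to $\pi^*[W_0]$ over $U$. By Lemma \ref{lem:dimension} and \eqref{eq:restrict}, this cycle is $\wt{[W_0]}$. The same holds at $\infty$, so $\wt{[W_0]}=\wt{[W_\infty]}$ in $A_r(\X)$.

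\emph{Its image is the image of $\Pi$.} Let $\alpha\in A_r(\X)$. By the moving lemma on $Y$, the class $\sigma(\alpha)$ is represented by a cycle $\beta$ meeting every $\varphi^{-1}(S)$ properly. By Lemma \ref{lem:dimension} the set $\varphi(|\beta|)$ is $r$-allowable, so Lemma \ref{lem:transfer} gives
\begin{equation}\label{eq:Pi}
\Pi(\alpha)=\wt{\varphi_*\beta}.
\end{equation}
Conversely, the same lemma shows that $\Pi$ fixes $\wt\zeta$ for every allowable $\zeta$. This also proves that $\Pi$ is idempotent.

\emph{It is injective.} This is clear if $r=n$, so assume $r<n$. Suppose that $\zeta$ is allowable and that $\wt\zeta=0$ in $A_r(\X)$. Let $\beta$ be a cycle on $\varphi^{-1}|\zeta|$ representing $\sigma(\wt\zeta)$. Then $\varphi_*\beta=\zeta$, and $\beta$ is rationally equivalent to zero on $Y$. We put this equivalence in good position by moving the diagonal, a device used in a similar way in \cite{Sch}.

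Choose a smooth projective compactification $\overline Y$ of $Y$. There is an $(r+1)$-cycle $\omega$ on $\overline Y\times\PP^1$, with components dominating $\PP^1$, such that the cycle $\overline\beta=\omega_0-\omega_\infty$ restricts to $\beta$ on $Y$. The set $E=|\omega|_0\cup|\omega|_\infty$ has dimension at most $r$ and contains $|\overline\beta|$. Apply Lemma \ref{lem:moving} to the diagonal $\Delta\subseteq\overline Y\times\overline Y$ and the subsets $E\times\varphi^{-1}(S)$, obtaining $\Delta'$ and $\Omega$.

For $D\subseteq\overline Y\times\overline Y$ and $F\subseteq\overline Y$, write $D(F)=\mathrm{pr}_2(D\cap(F\times\overline Y))$. Put
\[
D=|\Delta'|\cup\bigl((|\Omega|_0\cup|\Omega|_\infty)\setminus\Delta\bigr).
\]
Since $D$ meets $E\times\varphi^{-1}(S)$ properly,
\begin{equation}\label{eq:DE}
\dim\bigl(D(E)\cap\varphi^{-1}S\bigr)\le r-\codim_Y\varphi^{-1}(S)\qquad\text{for all }S.
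\end{equation}
Let the correspondences act by refined intersection products, and form the class
\[
\omega'=(\Delta'\times\mathrm{id}_{\PP^1})_*\omega+\Omega_*\overline\beta\ \in\ A_{r+1}(W').
\]
Here $W'\subseteq\overline Y\times\PP^1$ is the closed set with fibers $W'_t=|\Delta'|(|\omega|_t)\cup|\Omega|_t(|\overline\beta|)$. The closed set $E'=W'_0\cup W'_\infty\cup|\overline\beta|$ lies in $|\overline\beta|\cup D(E)$. Hence $C=\varphi(E'\cap Y)$ is $r$-allowable, by \eqref{eq:DE}, Lemma \ref{lem:dimension} and the allowability of $\zeta$. Gysin maps commute with refined products and proper pushforward, so in $A_r(E')$ we have
\[
\omega'_0-\omega'_\infty=\Delta'_*\overline\beta+(\Delta-\Delta')_*\overline\beta=\overline\beta .
\]
Now restrict a cycle representing $\omega'$ to $Y\times\PP^1$, and push it forward to $X\times\PP^1$. Discard the components not dominating $\PP^1$, which contribute zero to the Gysin pullbacks. We obtain a cycle $\omega''$ whose components have fibers at $0$ and $\infty$ inside $C$, and $\omega''_0-\omega''_\infty=\zeta$ in $A_r(C)$. As $\dim C\le r$, this is an equality of cycles. So $\zeta=0$ in $IA_r(X)$.
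\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)--(c)}
By Proposition \ref{prop:admissible}, the group $A^*_{\tst}(\X/X)$ is spanned by the classes $[\wt Z]$ with $Z$ admissible. These are fixed by $\Pi$, by Lemma \ref{lem:transfer}. They span its image, by \eqref{eq:Pi} and Lemma \ref{lem:dimension}. So $A^*_{\tst}(\X/X)$ is the image of $\Pi$, and (a) follows from Proposition \ref{prop:IA}.

The idempotent $\Pi$ is $A^*_{\op}(X)$-linear, so its image is a direct summand as a module. The image contains $[\X]$, and hence every $\pi^*c$. If $\wt\zeta=\pi^*c$, then in $A_*(X)$
\[
\zeta=\varphi_*\sigma(c\cap[\X])=c\cap\varphi_*\sigma[\X]=c\cap[X].
\]
This proves (b). Finally, $\varphi_*\colon A_*(Y)\to A_*(X)$ is surjective, since $\varphi$ is proper and surjective. So (c) follows from the moving lemma on $Y$ and Lemma \ref{lem:dimension}. \qed

\subsection{Intersection cohomology: proof of Theorem \ref{thm:main}(d)}
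Consider the constructible complexes $P=R\varphi_*\QQ[n+2d]$ and $K=R\pi_*\QQ[n]$ on $X$. The second is bounded below and is computed by the Borel construction. Pullback by $h$ followed by multiplication by $\eta$ defines $\sigma\colon K\to P$. Proper base change and the fundamental class of $\Gamma$ give morphisms
\[
\pi^*R\varphi_*\QQ\to Rp_*\QQ_\Gamma\to\QQ_\X[-2d],
\]
and by adjunction a morphism $\rho\colon P\to K$. On cohomology these are given by the same formulas as on Chow groups, so they commute with the cycle maps.

Refine the stratification so that $P$ is constructible along it; the inequalities \eqref{eq:small} persist. Over $U$ we have $K=\QQ[n]$ and $\rho\sigma=\mathrm{id}$, and $P$ lies in degrees at most $-n$. Let $\iota\colon S\to X$ be any other stratum. The fibers of $\varphi$ over $S$ have dimension at most $d+f_S$, so $\iota^*P$ lies in degrees at most $2f_S-n<-\dim S$. Since $\X$ is smooth and $\pi^{-1}(S)$ has codimension $c_S-f_S$, the complex $\iota^!K$ lies in degrees at least $2(c_S-f_S)-n>-\dim S$.

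Thus $P$ lies in perverse degrees $\le0$ and $K$ in perverse degrees $\ge0$. Moreover ${}^pH^0(P)$ has no non-zero quotient, and ${}^pH^0(K)$ no non-zero subobject, supported outside $U$. The morphism $\rho$ therefore factors through the image of ${}^pH^0(P)\to{}^pH^0(K)$, and this image is the intermediate extension $IC_X$ of $\QQ_U[n]$ \cite[Section 1.4]{BBD}.

Write $\rho=ba$ with $a\colon P\to IC_X$ and $b\colon IC_X\to K$. The endomorphism $a\sigma b$ of $IC_X$ is the identity over $U$, and hence is the identity. So $\rho\sigma=b(a\sigma)$ is an idempotent on $H^*(\X,\QQ)$ with image $IH^*(X,\QQ)$. The cycle map intertwines it with $\Pi$. \qed

\subsection{Products and small resolutions: proof of Corollary \ref{cor:pairing}}
Two GIT stacks which are small over $X$ have a common adapted stratification, so the first claim of (a) follows from Theorem \ref{thm:main}(a). For a projective small resolution $X'\to X$, the proof of Proposition \ref{prop:IA} applies word for word with $\X$ and $Y$ both replaced by $X'$. In that case $\Gamma$ is the diagonal and $\Pi$ is the identity. So $IA_*(X)\simeq A_*(X')$ for every sufficiently fine stratification.

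For (b), fix $\zeta$. By \eqref{eq:Pi} and Proposition \ref{prop:IA}, the second class is represented by $\zeta'=\varphi_*\beta$, where $\beta$ has codimension $d+j$ in $Y$ and meets any given finite collection of subsets properly. Since $|\zeta|$ is admissible,
\[
\dim\varphi^{-1}|\zeta|\le n-i+d,\qquad\dim\varphi^{-1}(|\zeta|\setminus U)<n-i+d .
\]
Including these two sets in the collection gives the required position.

For any pair $\zeta,\zeta'$ in this position, the refined product gives a class $\varphi_*\sigma(\wt\zeta\cdot\wt{\zeta'})$ in $A_{n-i-j}(|\zeta|\cap|\zeta'|)$. It is determined by its restriction to $U$, which is $\zeta|_U\cdot\zeta'|_U$ by \eqref{eq:overU}. Its image in $A_*(X)$ depends only on the classes of $\wt\zeta$ and $\wt{\zeta'}$ in $A^*(\X)$, so the pairing is well defined. Lastly, $\varphi_*\sigma(\pi^*c\cdot\pi^*c')=cc'\cap[X]$. \qed

\section{Replacing topologically strong cycles by strong cycles}

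\subsection{Proof of Theorem \ref{thm:strong}}
The strong cycles will be degeneracy loci, as in Kleiman's work on smoothing cycles \cite{Kle}. To control their ideals we use Bourbaki sequences on a complete intersection in which they have codimension two.

Take $U=X_0$ in Proposition \ref{prop:admissible}. For the first assertion we must show that $[\wt Z]\in A^i_{\st}(\X/X)$ for every admissible $Z$ of codimension $i\ne1$. This is clear for $i=0$ and $i=n$, so let $2\le i<n$.

Let $V\subseteq X$ be the zero scheme of $i-2$ general sections of $I_Z\otimes L^m$, for $m\gg0$, and put $\V=\pi^{-1}(V)$. Outside $\pi^{-1}(Z)$, which has codimension $i$, Bertini's theorem shows that $\V$ is smooth and irreducible. Hence $\V$ is an integral complete intersection of codimension $i-2$. In particular it is Cohen--Macaulay. The sections are independent in $I_Z/I_Z^2$ at the generic point of $Z$, so $V$ is smooth there.

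Let $V_0$ be the complement in $V\cap X_0$ of the singular loci of $V$ and of $Z$. Put $\V_0=\pi^{-1}(V_0)$, with inclusion $j\colon\V_0\to\V$. Then
\begin{equation}\label{eq:codim3}
\codim_\V(\V\setminus\V_0)\ge3 .
\end{equation}
Outside $\pi^{-1}(Z)$, this follows from the hypothesis on $X_0$ and Bertini's theorem. Inside $\pi^{-1}(Z)$, it holds because $Z$ is admissible and its generic point lies in $V_0$.

By \eqref{eq:codim3} we have $j_*\O_{\V_0}=\O_\V$ and $A^2(\V_0)=A_{n-i}(\V)$. Let $\Lambda\subseteq A^2(\V_0)$ be the subspace of classes whose pushforward to $\X$ lies in $A^i_{\st}(\X/X)$. It contains $H^2$ by Remark \ref{rem:H}. Call a coherent sheaf on $\V$ \emph{untwisted} if its restriction to the gerbe $\V_0$ is pulled back from $V_0$.

\begin{lemma}\label{lem:bourbaki}
Let $\E$ be an untwisted torsion-free sheaf on $\V$ which has depth at least $3$ at all points outside $\V_0$. Suppose that $j^*\E$ is locally free with trivial determinant. Then $\ch_2(j^*\E)\in\Lambda$.
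\end{lemma}

\begin{proof}
For $e\gg0$ the coherent sheaf $\pi_*(\E^\vee)\otimes L^e$ is globally generated. As $\E$ is untwisted, we get an exact sequence
\[
0\to\E\to(L^e)^{\oplus N}\to\F\to0
\]
in which $j^*\F$ is the pullback of a vector bundle $F$ on $V_0$. We may assume that $s=\rk F\ge2$. Note that $\det j^*\F\simeq L^{eN}$.

Choose a finite dimensional very ample subspace $B\subseteq H^0(X,L^e)$. Take $s-1$ general elements of $B^{\oplus N}$, and let $D\subseteq V_0$ be the locus where their images in $F$ are dependent. These sections range over a space which generates $F$, so $D$ is reduced of pure codimension two, or empty.

We claim that $D$ is irreducible or empty. For distinct points $x,y\in V_0$, the map $B^{\oplus N}\to F_x\oplus F_y$ is surjective. Consider the triples consisting of such $x$ and $y$ together with $s-1$ sections dependent at both. They form a fibration with irreducible fibers over the complement of the diagonal in $V_0\times V_0$, and hence an irreducible variety. Let $D_K$ be the degeneracy locus over the function field $K$ of the parameter space. It follows that $D_K\times_KD_K$ is irreducible away from its diagonal. Since $\dim D_K=n-i\ge1$, it is irreducible. So $D_K$ is geometrically irreducible, which proves the claim.

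The chosen sections are defined on all of $\V$, and they give an exact sequence
\[
0\to\O_\V^{\oplus(s-1)}\to\F\to\mathcal G\to0 .
\]
By the Hilbert--Burch theorem, $j^*\mathcal G\simeq I_{\pi^{-1}D}\otimes L^{eN}$. At points outside $\V_0$, both $\E$ and $\O_\V$ have depth at least $3$. The two exact sequences show that $\F$, and then $\mathcal G$, have depth at least $2$ there. Hence
\[
\mathcal G=j_*j^*\mathcal G\simeq I_{\mathcal D}\otimes L^{eN},
\]
where $\mathcal D\subseteq\V$ is the scheme-theoretic closure of $\pi^{-1}(D)$.

On the other hand, $\mathcal G$ is a quotient of $(L^e)^{\oplus N}$. So locally on $X$ the ideal $I_{\mathcal D}$ is generated by sections of $\pi_*\O_\V=\O_V$. Thus $\mathcal D$ is the scheme-theoretic inverse image of a closed subscheme of $X$. If it is non-empty, then it is integral and meets $\pi^{-1}(X_0)$, so it is strong. Therefore $\Lambda$ contains
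\[
[\pi^{-1}D]=c_2(j^*\F)=\binom N2e^2H^2+\ch_2(j^*\E).\qedhere
\]
\end{proof}

We now resolve $\O_{\wt Z}$. For any vector bundle on $\V$, the projector onto the inertia invariants over $\V_0$ extends to $\V$, by \eqref{eq:codim3}. Its image is an untwisted vector bundle, and its kernel has no non-zero map to an untwisted torsion-free sheaf. So every untwisted torsion-free sheaf is a quotient of an untwisted vector bundle. Applying this twice gives an exact sequence of untwisted sheaves
\[
0\to\E_3\to\E_2\to\E_1\to\O_\V\to\O_{\wt Z}\to0
\]
with $\E_1$ and $\E_2$ locally free. The sheaf $\E_3$ is locally free on $\V_0$, where $\wt Z$ is smooth of codimension two. As a third syzygy, it has depth at least $3$ outside $\V_0$.

Each $\det j^*\E_l$ extends to an untwisted line bundle $\mathcal N_l$ on $\V$; for $l=3$, take $\det\E_2\otimes\det\E_1^{-1}$. On $\V_0$ we have
\[
\ch_2(\E_l)=\ch_2(\E_l\oplus\mathcal N_l^{-1})-\tfrac12\ch_2(\mathcal N_l\oplus\mathcal N_l^{-1}),
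\]
and this lies in $\Lambda$ by Lemma \ref{lem:bourbaki}. Hence $[\wt Z]=-\ch_2(\E_1)+\ch_2(\E_2)-\ch_2(\E_3)$ lies in $\Lambda$. This proves the first assertion of the theorem.

For $i\ne1$, the second assertion now follows from Theorem \ref{thm:main}(b). For $i=1$, the image of $A^1_{\op}(X)$ equals that of $\Pic(X)_\QQ$ by \cite[Theorem 5.1]{ES}, whose proof is independent of \cite[Section 4]{ES}. The group $\Pic(X)$ is generated by very ample line bundles, so Remark \ref{rem:H} completes the proof. \qed

\begin{example}\label{ex:notop}
Let $\GG_m$ act on $\AA^6$ with weight $1$ on $x_1,x_2,x_3$ and weight $-1$ on $y_1,y_2,y_3$. Then $n=5$ and $A^*(\X)=\QQ[t]$. The complement of $X_0$ is one point, and the fiber over it has dimension $2$, so Theorem \ref{thm:strong} applies. The image $Z$ of $V(x_1,x_2)$ has dimension $3$. It is therefore admissible, and $[\wt Z]=t^2$ lies in $A^2_{\st}(\X/X)$. This class is not operational, because it is non-zero on the residual gerbe $B\GG_m$ of the origin, which maps to a point of $X$.
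\end{example}

\subsection{Two families of quotients: proof of Corollary \ref{cor:examples}}
Both stacks are GIT stacks, and we check the hypothesis of Proposition \ref{prop:symmetric}.

In (a), a one-parameter subgroup of the stabilizer of a polystable bundle $E$ is a grading $E=\bigoplus E_a$ by polystable bundles of degree zero. Its non-zero weight spaces on the normal space are sums of the groups $\Ext^1(E_a,E_b)$ with $a\ne b$. By polystability and Riemann--Roch, $\dim\Ext^1(E_a,E_b)$ is symmetric in $a$ and $b$. Next, the stable bundles form a $\mu_N$-gerbe. A strictly semistable bundle is an extension of degree zero bundles of positive ranks $N_1$ and $N_2$, and such extensions have codimension at least $N_1N_2(g-1)\ge(N-1)(g-1)$.

In (b), a one-parameter subgroup of the stabilizer $K$ of a closed semistable point $[w]$ fixes $w$. Its weights on the normal space are those of $W/kw$ with those of $\operatorname{Lie}G/\operatorname{Lie}K$ removed, so they are symmetric. By Kirwan surjectivity \cite{Kir}, the ring $H^*(\X,\QQ)$ is a quotient of $H^*_G(\PP(W),\QQ)$, and so is spanned by algebraic classes. Now apply Theorem \ref{thm:main}(d). \qed

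\section{Operational classes without strong representatives}

The first two examples enlarge the fibers of $\pi$ without changing $X$. Let $G$ act on a smooth variety $M$, and let $C\subsetneq M$ be a smooth invariant closed subscheme with ideal $I$. The deformation to the normal cone
\[
M_C=\Spec_M\bigoplus_{j\in\ZZ}I^ju^{-j}\qquad(I^j=\O_M\text{ for }j\le0)
\]
is smooth and carries an action of $G\times\GG_m$. The degree zero part of the algebra is $\O_M$, so $[M_C/(G\times\GG_m)]$ has the same good moduli space as $[M/G]$. The two stacks are isomorphic away from $C$. The exceptional divisor $u=0$ is the normal bundle of $C$, and it maps onto $C$.

\subsection{The case of a smooth complete threefold: proof of Theorem \ref{thm:counter}(a)}
Let $X$ be Hironaka's smooth complete threefold \cite[Appendix B, Example 3.4.1]{Har}. It contains irreducible curves $l$ and $l'$ such that $l+l'$ is numerically trivial. Choose distinct points $x\in l$ and $x'\in l'$, and let $\X=[X_{\{x,x'\}}/\GG_m]$.

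The fibers of $\pi$ over $x$ and $x'$ contain divisors. So a topologically strong divisor is the pullback of a prime divisor $D$ which misses both points. Then $D\cdot l\ge0$ and $D\cdot l'\ge0$, which forces $D\cdot l=0$. On the other hand, some divisor $D_0$ has $D_0\cdot l>0$: take the closure of a divisor in an affine chart which meets $l$ without containing it. The map $\Pic(X)\to\Pic(\X)$ is injective because $\pi_*\O_\X=\O_X$. Hence $\pi^*c_1(\O(D_0))\notin A^1_{\tst}(\X/X)$. \qed

\subsection{The case of a projective fourfold: proof of Theorem \ref{thm:counter}(b)}
We construct a codimension two class which vanishes on each of three curves but cannot be moved off their union. It is known that operational classes can miss such gluing information; see \cite{Tot,Ara}.

\smallskip
\noindent\emph{Step 1: the variety.} Let $T=\{t_1t_2t_3=1\}\subseteq\GG_m^3$, with coordinate characters $\chi_i$. It has cocharacters
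\[
\lambda_1=(0,1,-1),\qquad\lambda_2=(-1,0,1),\qquad\lambda_3=(1,-1,0),
\]
whose sum is zero. Let $T$ act on the smooth quadric
\[
Q=\{w_0w_1=x_1y_1+x_2y_2+x_3y_3\}\subseteq\PP^7
\]
with weights $0$, $\chi_i$, $-\chi_i$ on $w_j$, $x_i$, $y_i$. A semistable point fixed by a cocharacter has non-zero coordinates only in weight zero. So the semistable points with infinite stabilizer form the three smooth surfaces
\[
F_i=(Q^{ss})^{\lambda_i}=Q^{ss}\cap\{x_j=y_j=0\text{ for }j\ne i\}.
\]
Any two of them meet exactly in the coordinate points $P_0$ and $P_1$ of $w_0$ and $w_1$. The weights of $\lambda_i$ normal to $F_i$ are $1,1,-1,-1$. The function $w_1/w_0$ identifies $F_i/\!/T$ with $\PP^1$. The conic
\[
\gamma_i\colon\PP^1\to F_i,\qquad z\mapsto(w_0=1,\ w_1=z^2,\ x_i=y_i=z)
\]
sends $0$ to $P_0$ and $\infty$ to $P_1$.

For $a=1,2$, let $O_a\subseteq F_1$ be the closed orbit on which $w_1/w_0=a$. Let $M$ be the Reichstein transform of $Q^{ss}$ along $O_1\cup O_2$. This is the blow-up with the strict transform of the saturation of the center removed. Call the exceptional divisors $E_1$ and $E_2$. By \cite[Propositions 3.4 and 4.5]{ER}, the stack $\X_1=[M/T]$ has a projective good moduli space $\pi_1\colon\X_1\to X$, of dimension $4$.

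The weights of $\lambda_1$ normal to $O_a$ are $0,1,1,-1,-1$, and the fixed directions of non-zero weight have been removed. Hence the points of $M$ with infinite stabilizer form the strict transforms of the $F_i$. These are isomorphic to the $F_i$ and have the same normal weights, so we keep the notation $F_i$ and $\gamma_i$. Let $\Sigma_i\simeq\PP^1$ be the image of $F_i$ in $X$, and let $\Sigma=\bigcup\Sigma_i$. Stabilizers are finite over $X\setminus\Sigma$. The inverse image of $\Sigma$ in $M$ is a finite union of attracting sets of non-trivial cocharacters. By the above weights it has codimension at least $2$.

\smallskip
\noindent\emph{Step 2: the operational class.} Let $\mathcal L=\O(E_1-E_2)$, linearized so that its canonical rational section is invariant. Put $\chi=\chi_2$. Then $\lambda_i$ acts trivially on $\mathcal L|_{F_i}$. So for sufficiently divisible $m$, the bundle $\mathcal L^m$ descends to a line bundle $L_X$ on $X$, and $\chi^m$ descends to a line bundle on $X\setminus\Sigma$ \cite[Theorem 10.3]{Alp}. The bundle $L_X$ has degree zero on each $\Sigma_i$, and so is trivial there.

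Choose a projective birational morphism $X^+\to X$, an isomorphism over $X\setminus\Sigma$, on which the descent of $\chi^m$ extends to a line bundle $N$. The morphism $X^+\sqcup\bigsqcup_i\Sigma_i\to X$ is an envelope. On its source, consider the operational class which is $c_1(N)c_1(L_X)$ on $X^+$ and zero on the $\Sigma_i$. Its two pullbacks to the self fiber product agree. Indeed, a variety mapping to the fiber product either lands in the diagonal or lies over some $\Sigma_i$, where $L_X$ is trivial. By Kimura's exact sequence \cite[Theorem 2.3]{Kim}, the class comes from a class $c\in A^2_{\op}(X)$, which is even integral.

Let $p\colon\X^+\to\X_1$ be the component of $X^+\times_X\X_1$ which dominates $X$; it is projective and birational over $\X_1$. The projection formula gives
\begin{equation}\label{eq:class}
\pi_1^*c=m\,c_1(\mathcal L)\cdot p_*\bigl(c_1(N)\cap[\X^+]\bigr)=m^2c_1(\mathcal L)c_1(\chi).
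\end{equation}
The last equality holds because a divisor class is determined outside $\pi_1^{-1}(\Sigma)$.

\smallskip
\noindent\emph{Step 3: the class $c$ is non-zero on every open $X'\subseteq X$ containing $\Sigma$.} Let $M'\subseteq M$ be the inverse image of $X'$. For a $T$-equivariant vector bundle $\E$ on $M'$, decompose $\gamma_i^*\E=\bigoplus_e\E_{i,e}$ by $\lambda_i$-weight. Define a line bundle on $\PP^1$ by
\[
\delta(\E)=\bigotimes_{i=1}^3\bigotimes_{e\in\ZZ}(\det\E_{i,e})^{\otimes e}.
\]
Let $\E_{P_0}=\bigoplus_\psi\E_\psi$ be the decomposition by characters of $T$. The fiber of $\delta(\E)$ at $0$ is
\[
\bigotimes_\psi(\det\E_\psi)^{\otimes\langle\psi,\lambda_1+\lambda_2+\lambda_3\rangle}=k,
\]
and this identification is canonical up to sign. The same holds at $\infty$. So up to a sign in the gluing, $\delta(\E)$ descends to the nodal curve $C$ obtained by identifying $0$ and $\infty$. Determinants are multiplicative in exact sequences, so we obtain a homomorphism
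\[
\Phi\colon K_0^T(M')\to\Pic(C)\otimes\QQ .
\]
For a character $\psi$, the difference $\Phi(\psi\E)-\Phi(\E)$ is the class of $\bigotimes_i\gamma_i^*(\det\E)^{\langle\psi,\lambda_i\rangle}$ with its evident gluing. This does not depend on the linearization of $\E$. Hence $\Phi$ vanishes on the ideal generated by $(\psi-1)^2$.

Let $\xi=(\chi-1)(\mathcal L-1)$. We have $\Phi(1)=\Phi(\chi)=\Phi(\mathcal L)=0$. The numbers $\langle\chi,\lambda_i\rangle$ are $1,0,-1$, so $\Phi(\xi)$ is the class of $\gamma_1^*\mathcal L\otimes\gamma_3^*\mathcal L^{-1}$. The canonical rational section of $\mathcal L$ gives a rational section of this bundle which equals $1$ at $0$ and at $\infty$. Its divisor is that of the function $(z^2-1)/(z^2-2)$, whose values at $0$ and $\infty$ are $\frac12$ and $1$. Thus $\Phi(\xi)$ is the class of $2^{\pm1}\in k^*=\Pic^0(C)$. This has infinite order, so $\Phi(\xi)\ne0$.

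Now consider the smooth variety $M''=(M'\times(\AA^2\setminus0)^2)/T$, where $T$ acts on the two planes through the basis $\chi_1,\chi_2$ of its character group. Homotopy invariance and localization \cite{Tho} give
\[
K_0(M'')=K_0^T(M')/\bigl((\chi_1-1)^2,(\chi_2-1)^2\bigr).
\]
So $\Phi$ factors through $K_0(M'')$, and $\xi\ne0$ in $K_0(M'')\otimes\QQ$. By Riemann--Roch, $\ch(\xi)\ne0$ in $A^*(M'')$. But $\ch(\xi)$ is a multiple of $c_1(\chi)c_1(\mathcal L)$. By \eqref{eq:class} it follows that $c|_{X'}\ne0$.

\smallskip
\noindent\emph{Step 4: the stack.} Apply deformation to the normal cone three times, starting from $M$. The $i$-th center is the closure of the inverse image of $F_i\setminus\{P_0,P_1\}$. These centers are smooth. Indeed, the $F_i$ are disjoint away from $P_0$ and $P_1$. Near either point they are coordinate subspaces in the chart $w_j=1$ of $Q$, which is $\AA^6$. The deformation space of a coordinate subspace is again an affine space, and the strict transforms of the other coordinate subspaces are again coordinate subspaces.

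We obtain a GIT stack $\pi\colon\X\to X$. The only divisors of $\X$ lying over $\Sigma$ are the three exceptional divisors $\mathcal D_i$, and $\pi(\mathcal D_i)=\Sigma_i$. A fiber of $\pi$ over $\Sigma_i$ thus contains a divisor of $\mathcal D_i$ but no divisor of $\X$, so it has dimension $2$. The other fibers have dimension $0$. Hence $\dim\X\times_X\X=5$.

A topologically strong substack of codimension two is irreducible of dimension $2$ and dominates a surface. It cannot contain a $2$-dimensional fiber, so its image misses $\Sigma$. If $\pi^*c$ lay in $A^2_{\tst}(\X/X)$, it would therefore vanish over some open $X'\supseteq\Sigma$. Then $c|_{X'}=0$ by Remark \ref{rem:injective}, contradicting Step 3. \qed

\subsection{The case of finite quotient singularities: proof of Theorem \ref{thm:counter}(c)}
Let $A$ be an abelian surface. Let $\ZZ/2$ act on $M=A\times A$ by $(a,b)\mapsto(-a,b)$, and put $\X=[M/(\ZZ/2)]$. The fixed locus consists of sixteen surfaces $\{a\}\times A$. Every class on $\X$ is operational \cite[Example 17.4.10]{Ful}.

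Let $S=\{0\}\times A$. Its conormal bundle $N^\vee$ is the anti-invariant summand of $\Omega^1_M|_S$. Projecting the Hodge cycle class to this summand gives a map
\[
\theta\colon A^2(\X)\to H^2(M,\Omega^2_M)\to H^2\bigl(S,\textstyle\bigwedge^2N^\vee\bigr)=H^0(A,\Omega^2_A)\otimes H^2(A,\O_A).
\]
It extracts the indicated K\"unneth component. The graphs of $1$ and $-1$ have the same non-zero component there, so $\theta$ is non-zero on their sum. We show that $\theta$ vanishes on $A^2_{\pst}(\X/X)$.

Clearly $\theta$ vanishes on the fixed surfaces. Any other primarily strong substack of codimension two meets the free locus. The inverse image $W\subseteq M$ of its image $Z\subseteq X$ is then generically reduced and has no embedded points. So $W$ is reduced, and no associated point of $W$ is fixed.

We claim that $\O_Z$ has a finite locally free resolution on $X$ which pulls back to a resolution of $\O_W$. This is a simple case of the rigidity of Tor over hypersurfaces, as in \cite{HW}. Let $R=R^+\oplus R^-$ be the eigenspace decomposition of the local ring of $M$ at a fixed point. Let $x,y\in R^-$ be equations of the fixed locus. The odd part of their Koszul complex is an exact sequence
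\[
0\to R^-\to(R^+)^{\oplus2}\to R^-\to0 .
\]
Hence for all $j\ge1$,
\[
\Tor_j^{R^+}(\O_Z,R)\simeq\Tor_1^{R^+}(\O_Z,R^-)\subseteq\O_Z\otimes_{R^+}R^-\subseteq\O_W .
\]
These Tor modules are supported on the fixed locus, so they vanish. A minimal free resolution of $\O_Z$ over $R^+$ thus pulls back to a minimal free resolution of $\O_W$ over the regular ring $R$, and is therefore finite. Since $X$ is projective, the claim follows.

Consequently $[W]=\ch_2(\O_W)$ is a combination of Chern characters of bundles pulled back from $X$. By functoriality of the Atiyah class, its Hodge class comes from $H^2(X,\Omega^2_X)$, where $\Omega_X$ denotes K\"ahler differentials. The differential of an invariant function has no component in $N^\vee$ along $S$. So $\theta([W])=0$. \qed

\section{Questions}\label{sec:questions}

If $\pi$ is small, then $\dim\X\times_X\X=n$, whereas the example of Theorem \ref{thm:counter}(b) has $\dim\X\times_X\X=n+1$. Our results leave open the borderline case, in which $2f_S=c_S$ for some strata.

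\begin{question}
Does Theorem \ref{thm:main} hold for every GIT stack such that $\pi$ is semismall, i.e.\ such that $\dim\X\times_X\X=n$?
\end{question}

In that case allowable cycles are still admissible, so there is still a map $IA_{n-i}(X)\to A^i_{\tst}(\X/X)$. However, a general cycle on the flat cover need not have allowable image.

The groups $IA_*(X)$ make sense without any condition on $\pi$. For the fourfold of Theorem \ref{thm:counter}(b) they do contain the operational Chow ring, because the stack $\X_1$ is small over it by Proposition \ref{prop:symmetric}. This suggests a form of \cite[Theorem 1.1]{ES} which does not depend on the choice of stack.

\begin{question}
Let $X$ be the good moduli space of an arbitrary GIT stack, with a sufficiently fine stratification. Does the map $c\mapsto c\cap[X]$ lift to a natural injection $A^i_{\op}(X)\to IA_{n-i}(X)$?
\end{question}

\begin{thebibliography}{MFK}

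\bibitem[Alp]{Alp} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

\bibitem[Ara]{Ara} D. Arapura, \emph{A Lefschetz $(1,1)$ theorem for singular varieties}, arXiv:1605.00587.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BES]{BES} D. Bejleri, E. Elmanto, and M. Satriano, \emph{Proper splittings and projectivity for good moduli spaces}, arXiv:2408.11057.

\bibitem[CH]{CH} A. Corti and M. Hanamura, \emph{Motivic decomposition and intersection Chow groups. I}, Duke Math. J. \textbf{103} (2000), 459--522.

\bibitem[EG]{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem[ER]{ER} D. Edidin and D. Rydh, \emph{Canonical reduction of stabilizers for Artin stacks with good moduli spaces}, Duke Math. J. \textbf{170} (2021), 827--880.

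\bibitem[ES]{ES} D. Edidin and M. Satriano, \emph{Towards an intersection Chow cohomology theory for GIT quotients}, Transform. Groups \textbf{25} (2020). Numbering as in arXiv:1707.05890.

\bibitem[FR]{FR} E. Friedlander and J. Ross, \emph{An approach to intersection theory on singular varieties using motivic complexes}, Compos. Math. \textbf{152} (2016), 2371--2404.

\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem[GM]{GM} M. Goresky and R. MacPherson, \emph{Intersection homology theory}, Topology \textbf{19} (1980), 135--162.

\bibitem[Har]{Har} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[HW]{HW} C. Huneke and R. Wiegand, \emph{Tensor products of modules and the rigidity of Tor}, Math. Ann. \textbf{299} (1994), 449--476.

\bibitem[Jou]{Jou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.

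\bibitem[Kem]{Kem} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem[Kie]{Kie} Y.-H. Kiem, \emph{Intersection cohomology of quotients of nonsingular varieties}, Invent. Math. \textbf{155} (2004), 163--202.

\bibitem[Kim]{Kim} S. Kimura, \emph{Fractional intersection and bivariant theory}, Comm. Algebra \textbf{20} (1992), 285--302.

\bibitem[Kin]{Kin} T. Kinjo, \emph{Decomposition theorem for good moduli morphisms}, preprint (2024).

\bibitem[Kir]{Kir} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem[Kle]{Kle} S. Kleiman, \emph{Geometry on Grassmannians and applications to splitting bundles and smoothing cycles}, Publ. Math. IH\'ES \textbf{36} (1969), 281--297.

\bibitem[KV]{KV} A. Kresch and A. Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. \textbf{36} (2004), 188--192.

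\bibitem[Lun]{Lun} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973), 81--105.

\bibitem[MR]{MR} S. Meinhardt and M. Reineke, \emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. \textbf{754} (2019), 143--178.

\bibitem[MFK]{MFK} D. Mumford, J. Fogarty, and F. Kirwan, \emph{Geometric invariant theory}, third ed., Springer, 1994.

\bibitem[Rob]{Rob} J. Roberts, \emph{Chow's moving lemma}, in Algebraic geometry, Oslo 1970, Wolters-Noordhoff, 1972, 89--96.

\bibitem[Sch]{Sch} S. Schreieder, \emph{A moving lemma for cohomology with support}, \'Epijournal G\'eom. Alg\'ebrique, special volume in honour of C. Voisin (2024).

\bibitem[Ses]{Ses} C. S. Seshadri, \emph{Quotient spaces modulo reductive algebraic groups}, Ann. of Math. \textbf{95} (1972), 511--556.

\bibitem[Tho]{Tho} R. Thomason, \emph{Algebraic $K$-theory of group scheme actions}, in Algebraic topology and algebraic $K$-theory, Ann. of Math. Stud. \textbf{113} (1987), 539--563.

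\bibitem[Tot]{Tot} B. Totaro, \emph{Chow groups, Chow cohomology, and linear varieties}, Forum Math. Sigma \textbf{2} (2014), e17.

\end{thebibliography}
\end{document}
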